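# Intersection local times for interlacements: the exact existence criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosen constructed renormalized $n$-fold intersection local times for interlacements and proved an isomorphism theorem for them. He assumed an isotropic Lévy process with regularly varying exponent and a weight $\nu$ with $\iint u^{2n}\,d\nu\,d\nu<\infty$, where $u$ is the potential density. We treat every transient symmetric Lévy process with transition densities. The intersection local time exists in $L^2$ if and only if $\iint u^{2n-1}\,d\nu\,d\nu<\infty$. When this condition fails, no choice of polynomial counterterms gives an $L^2$-bounded family. We prove the isomorphism theorem without regularity assumptions and extend it to the whole range of existence. For critical stable processes, including Brownian interlacements in $\mathbb R^3$, we obtain a mixed Gaussian limit.

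## 1. Introduction

### 1.1 Setting

Let $X$ be a transient symmetric Lévy process in $\mathbb R^d$, possibly killed at rate $\kappa\ge0$, with transition densities $p_t=p_{t/2}*p_{t/2}$. Write $\hat p_t=e^{-t\psi}$ and $u=\int_0^\infty p_t\,dt$. Throughout, $n\ge2$, and $\nu\neq0$ is a finite positive measure with compact support. Put
$$\mathcal E_q(\nu)=\iint u(x-y)^q\,\nu(dx)\,\nu(dy).$$

The interlacement $\mathcal I$ at level $\alpha>0$ is the Poisson process of paths with intensity $\alpha\mu$, where $\mu$ is the quasi-process associated with $X$ and Lebesgue measure [R]. Set
$$\ell(V)(\omega)=\int V(\omega_t)\,dt,\qquad L(V)=\sum_{\omega\in\mathcal I}\ell(V)(\omega).$$

We use two standard properties of $\mu$. First, for bounded compactly supported $V_i$,
$$\mu\Big(\int_{t_1<\dots<t_k}\prod_iV_i(\omega_{t_i})\,dt\Big)=\int \prod_{i=1}^kV_i(y_i)\prod_{i=1}^{k-1}u(y_i-y_{i+1})\,dy; \tag{1}$$
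see [R, proof of Lemma 2.1]. Second, the paths that spend positive time in a given compact set $K$ have finite $\mu$-measure. Indeed, by the Markov property such a path spends expected time at least $\int_{|y|\le1}u$ in the unit neighbourhood $K'$ of $K$, while $\mu(\ell(1_{K'}))=|K'|$.

Let $f=f_\varepsilon$ be a bounded probability density supported in the unit ball, and write $f_x=f_{\varepsilon,x}=f_\varepsilon(\cdot-x)$. Define
$$c_j=\int\prod_{i=0}^jf(y_i)\prod_{i=1}^ju(y_{i-1}-y_i)\,dy,\qquad s(\theta)=\sum_{j\ge0}c_j\theta^{j+1}.$$
Let $\theta(s)$ be the inverse power series. Rosen's monic polynomials $B_k=B_{k,\varepsilon}$ and his approximations [R, §4] are given by
$$\sum_{k\ge0}\frac{s^k}{k!}B_k(l)=e^{\theta(s)l},\qquad L_{k,\varepsilon}(x)=B_k(L(f_x)),\qquad L_{k,\varepsilon}(\nu)=\int L_{k,\varepsilon}(x)\,\nu(dx).$$

### 1.2 Previous results

The best result I know for this model is Rosen's [R]. He assumes that

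- $\psi$ is radial and regularly varying with index $\beta\in(d(1-\frac1{2n}),d]$;
- $\nu$ has bounded potential and $\mathcal E_{2n}(\nu)<\infty$.

For dilations of a smooth mollifier, he proves that $L_{n,\varepsilon}(\nu)$ converges in every $L^p$, and he proves the identity (3) below in law. The case $n=1$ of that identity is essentially due to Sznitman [S].

For single paths and loop soups, Marcus–Rosen [MR1] and Le Jan–Marcus–Rosen [LMR] also require energies of order $2n$ and regularity or regularly varying bounds. The latter work allows nonsymmetric processes. For a single stable path with Lebesgue weight, the condition $(2n-1)(d-\beta)<d$ is known to be sufficient in the plane [R96] and for $n=2$ (see [BCR]). Critical limit laws for double intersections of a single path are due to Yor [Y] and Rosen [R88].

### 1.3 New results

All frequency integrals and convolutions use $(2\pi)^{-d}$ times Lebesgue measure. Put
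$$H(\lambda)=\int\frac{\lambda\,d\xi}{\psi(\xi)(\lambda+\psi(\xi))}\in(0,\infty],\qquad h_\varepsilon=\|u*f_\varepsilon\|_\infty,\qquad \delta_\varepsilon=1-\operatorname{Re}\hat f_\varepsilon .$$
Call $(f_\varepsilon)$ **admissible** if there are $C$ and $\lambda_\varepsilon\to\infty$ such that
$$\delta_\varepsilon\le C\psi/\lambda_\varepsilon,\qquad h_\varepsilon\le CH(\lambda_\varepsilon). \tag{2}$$
This places no restriction on $X$. Lemma 2 shows that even admissible families always exist, and that Rosen's mollifiers are admissible for his processes.

**Theorem 1 (exact criterion).** Let $(f_\varepsilon)$ be even and admissible. The following are equivalent.

1. $\mathcal E_{2n-1}(\nu)<\infty$.
2. $L_{n,\varepsilon}(\nu)$ converges in $L^2$ as $\varepsilon\to0$.
3. Along some sequence $\varepsilon\to0$ there are monic polynomials $P_\varepsilon$ of degree $n$ such that $\int P_\varepsilon(L(f_{\varepsilon,x}))\,\nu(dx)$ is bounded in $L^2$.

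When these hold, the limit $L_n(\nu)$ does not depend on the family. If moreover $\nu$ has a smooth density, the convergence holds in every $L^p$, $p<\infty$.

For isotropic stable processes of index $\beta<d$ and weights with bounded density, the exact range is therefore $\beta>d(1-\frac1{2n-1})$. For double intersections in the plane this is $\beta>4/3$, whereas [R] requires $\beta>3/2$. For killed planar Brownian motion the exact condition is $\iint\big|\log|x-y|\big|^{2n-1}d\nu\,d\nu<\infty$.

For the isomorphism, suppose $u\in L^2_{\rm loc}$; either hypothesis of Theorem 2 implies this. Let $G$ be the centred Gaussian field with covariance $u$, independent of $\mathcal I$, and let $a=\sqrt\alpha$. By Sznitman's identity, recalled in §5, we may construct a copy $\tilde G$ of $G$ on an extension of the probability space so that
$$\tfrac12{:}G^2{:}(V)+L(V)={:}(\tilde G/\sqrt2+a)^2{:}(V)\quad\text{a.s.}$$
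for every bounded compactly supported $V$. Put $D(V)=E\exp(\frac12{:}G^2{:}(V))$ and define
$$\sum_{k\ge0}\frac{s^k}{k!}R_k(l)=\frac{e^{\theta(s)l}}{D(\theta(s)f)},\qquad \Psi_\varepsilon(G)=\int R_n\big(\tfrac12{:}G^2{:}(f_x)\big)\,\nu(dx).$$
The mixed terms of [R] are the $L^2$ limits
$$Z_j=\lim_{\varepsilon\to0}\int2^{-j}\,{:}G(f_x)^{2j}{:}\;L_{n-j,\varepsilon}(x)\,\nu(dx).$$
In particular $Z_0=L_n(\nu)$.

**Theorem 2 (isomorphism).** Let $(f_\varepsilon)$ be admissible.

**(a)** Suppose $\mathcal E_{2n}(\nu)<\infty$. Then $L_{n,\varepsilon}(\nu)\to L_n(\nu)$ and $\Psi_\varepsilon(G)\to2^{-n}{:}G^{2n}{:}(\nu)$ in every $L^p$, $p<\infty$. The limits $Z_0,\dots,Z_n$ exist, and almost surely
$$\sum_{j=0}^n\binom njZ_j=\sum_{j=0}^{2n}\binom{2n}ja^{2n-j}2^{-j/2}\,{:}\tilde G^j{:}(\nu). \tag{3}$$

**(b)** Suppose only that $\mathcal E_{2n-1}(\nu)<\infty$, and let the $f_\varepsilon$ be even. Then $Z_0,\dots,Z_{n-1}$ exist, and in $L^2$
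$$\Psi_\varepsilon(\tilde G)-\Psi_\varepsilon(G)\longrightarrow\sum_{j=0}^{n-1}\binom njZ_j-\sum_{j=0}^{2n-1}\binom{2n}ja^{2n-j}2^{-j/2}\,{:}\tilde G^j{:}(\nu).$$

Part (a) contains Rosen's existence and isomorphism theorems. Its hypothesis cannot be weakened, since the variance of ${:}G^{2n}{:}(\nu)$ is $(2n)!\,\mathcal E_{2n}(\nu)$. In part (b) the two top Wick powers need not exist, but their difference does, and (3) persists in that form.

**Theorem 3 (the critical case).** Let $X$ be isotropic stable of index $\beta=d(1-\frac1{2n-1})\le2$, so that $u(x)=C_u|x|^{-d/(2n-1)}$. Let $f_\varepsilon=\varepsilon^{-d}f_1(\cdot/\varepsilon)$ with $f_1$ even, and let $\phi\in C_c^\infty$. Then, in law and with all moments,
$$\frac{L_{n,\varepsilon}(\phi\,dx)}{\sqrt{\log(1/\varepsilon)}}\longrightarrow\sigma\sqrt{L(\phi^2)}\;\mathcal N,\qquad \sigma^2=2(n!)^2C_u^{2n-1}|S^{d-1}|,$$
where $\mathcal N$ is a standard normal variable independent of $L$.

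For standard Brownian interlacements in $\mathbb R^3$ this applies with $n=2$ and $\sigma=2/\pi$.

## 2. An inequality valid for every symmetric Lévy process

The exponent $\psi$ is continuous, positive off the origin, and tends to infinity. By transience, $1/\psi\in L^1_{\rm loc}$. The Lévy–Khintchine formula gives
$$\psi(\xi+\eta)+\psi(\xi-\eta)\le2\psi(\xi)+2\psi(\eta),\qquad\psi(k\xi)\le k^2\psi(\xi)\quad(k\in\mathbb N). \tag{4}$$
For the jump part, the first inequality is $(1-\cos x)(1-\cos y)\ge0$.

Let $\tau_1=1/\psi$, and let $\tau_q$ be its $q$-fold convolution. Apply Plancherel's theorem to
$$(z_1,\dots,z_q)\mapsto\int\prod_ip_{t_i/2}(x-z_i)\,\nu(dx)$$
and integrate over the $t_i$. This gives
$$\mathcal E_q(\nu)=\int|\hat\nu|^2\tau_q\in(0,\infty]. \tag{5}$$
The same representation gives the Cauchy–Schwarz inequality for mutual energies.

Suppose $\mathcal E_q(\nu)<\infty$. By Hölder's inequality all lower energies are finite. By (5), $\mathcal E_q(\nu*\chi)<\infty$ for $0\le\chi\in C_c^\infty$, so $u\in L^q_{\rm loc}$. Conversely, if $u\in L^q_{\rm loc}$, bounded compactly supported densities have finite energy. In that case $\tau_q<\infty$ a.e. by (5), and $\sup_x\int_{B(x,1)}u^q<\infty$ by Cauchy–Schwarz.

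The next lemma replaces all the regular variation estimates in [R].

**Lemma 1.** If $u\in L^2_{\rm loc}$, then $H(\lambda)<\infty$. For an admissible family and every integer $m\ge1$,
$$h_\varepsilon^m\,\delta_\varepsilon(\xi)\,\tau_1(\xi)\le C_m\,\tau_{m+1}(\xi)\qquad(\xi\ne0),$$
and the left side tends to $0$ wherever $\tau_{m+1}(\xi)<\infty$.

*Proof.* Let $r_\lambda=1/(\lambda+\psi)$. By (4),
$$\lambda+\psi(\xi-\eta)\le2\lambda^{-1}(\lambda+\psi(\xi))(\lambda+\psi(\eta)).$$
Take reciprocals, multiply by $\tau_1(\eta)$ and integrate. We get $\tau_1*r_\lambda\ge\frac12H(\lambda)r_\lambda$. Iterating,
$$2^{-m}H(\lambda)^mr_\lambda\le\tau_m*r_\lambda\le\tau_{m+1}.$$
The case $m=1$ gives the first assertion. Wherever $\tau_{m+1}$ is finite, the middle term tends to $0$ as $\lambda\to\infty$, by dominated convergence. Finally, (2) and $\delta_\varepsilon\le2$ give $h_\varepsilon^m\delta_\varepsilon\tau_1\le C_mH(\lambda_\varepsilon)^mr_{\lambda_\varepsilon}$. ∎

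When $u\in L^2_{\rm loc}$, the functions $u_{(\lambda)}=\int_0^\infty(1-e^{-\lambda t})p_t\,dt$ increase to $u$. Their Fourier transforms $\lambda r_\lambda\tau_1$ are integrable and increase to $\tau_1$. The Fourier identities below are justified by first replacing $u$ with $u_{(\lambda)}$ and then using monotone or dominated convergence.

**Lemma 2.** Even admissible families exist for every $X$. If
$$\psi(\xi)\le C\psi(\eta)\quad\text{whenever }|\eta|\ge\max(1,|\xi|), \tag{6}$$
then $f_\varepsilon=\varepsilon^{-d}f_1(\cdot/\varepsilon)$ is admissible for every bounded probability density $f_1$ supported in the unit ball.

Condition (6) holds for radial exponents that are regularly varying with positive index.

*Proof.* Let $\varrho_\lambda=(\lambda+\kappa)\int_0^\infty e^{-\lambda t}p_t\,dt$. This is an even probability density with
$$1-\hat\varrho_\lambda\le\psi/\lambda,\qquad\|u*\varrho_\lambda\|_\infty\le(1+\kappa/\lambda)H(\lambda).$$
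It concentrates at $0$ as $\lambda\to\infty$. For large $\lambda=1/\varepsilon$, restrict it to the unit ball, truncate it at a large height, and normalize. The result is an even density $f_\varepsilon\le2\varrho_\lambda$, which satisfies (2).

Now assume (6), and put $\lambda_\varepsilon=\sup_{|\xi|\le1/\varepsilon}\psi(\xi)$. For $\xi\ne0$ let $k=\lceil1/(\varepsilon|\xi|)\rceil$. Then
$$\lambda_\varepsilon\le C\psi(k\xi)\le Ck^2\psi(\xi),\qquad \delta_\varepsilon(\xi)\le2\min(1,\varepsilon^2|\xi|^2)\le8/k^2.$$
This proves the first half of (2). Next, $f_1(x)\le C\big|\int_{|\xi|\le1/2}e^{i\xi x}d\xi\big|^2$, and this majorant has a bounded Fourier transform supported in the unit ball. Hence $h_\varepsilon\le C\int_{|\xi|\le1/\varepsilon}\tau_1\le2CH(\lambda_\varepsilon)$. ∎

## 3. Blocks and diagrams

We often suppress $\varepsilon$. Constants never depend on it.

### 3.1 Blocks

Let $M_j$ be the image of the measure $\prod_{i=0}^jf(y_i)\prod_{i=1}^ju(y_{i-1}-y_i)\,dy$ under $y\mapsto(y_0,y_j)$. Its mass is $c_j$, and both of its marginals are at most $h^jf$. Define signed measures $T_k$ on $(\mathbb R^d)^2$ by
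$$\sum_{j\ge0}\theta(s)^{j+1}M_j=\sum_{k\ge1}s^kT_k. \tag{7}$$
Then $T_1=M_0$. The left side has mass $s$, so $T_k$ has mass zero for $k\ge2$.

Give $c_i$ weight $i$. The coefficient of $s^k$ in $\theta(s)^{j+1}$ is a universal polynomial in the $c_i$, homogeneous of weight $k-1-j$. Since $c_i\le h^i$,
$$\text{both marginals of }|T_k|\text{ are at most }C_kh^{k-1}f. \tag{8}$$

For $k\ge2$ we have $\hat T_k(\xi,\eta)=\int(e^{i\xi y+i\eta y'}-1)\,dT_k$. Therefore
$$|\hat T_k(\xi,\eta)|\le Ch^{k-1}\big(\delta(\xi)+\delta(\eta)\big)^{1/2}. \tag{9}$$
If $f$ is even, $T_k$ is invariant under $(y,y')\mapsto(-y,-y')$. The exponential may then be replaced by a cosine, and
$$|\hat T_k(\xi,\eta)|\le Ch^{k-1}\big(\delta(\xi)+\delta(\eta)\big). \tag{10}$$

### 3.2 Diagrams

A *diagram* has vertices $i=1,\dots,p$, with positions $x_i$ and parameters $\varepsilon_i$. Each vertex carries finitely many *blocks*.

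- A block of order $k$ at $i$ is the measure $T_{k,\varepsilon_i}$ translated by $(x_i,x_i)$. Its two integration variables are its *legs*. In §5 we also allow the translate of $f\otimes f$ as a block of order one.
- The *order* $n_i$ of a vertex is the sum of the orders of its blocks.
- The *edges* are disjoint pairs of legs, each pair joining different vertices. The other legs are *free*.
- The *value* $I_\varepsilon(x)$ is the integral of $\prod_{\text{edges }\{z,z'\}}u(z-z')$ against all the blocks.

Blocks and edges form disjoint paths and cycles. At fixed $\varepsilon$, the value converges absolutely and is locally bounded. For paths this follows from (8). Cycles occur only when $u\in L^2_{\rm loc}$, and they give traces of products of Hilbert–Schmidt operators.

A diagram is *principal* if all its blocks have order one. For an edge $e$ between $i$ and $j$, write $x_e=x_i-x_j$. Set $I_0(x)=\prod_eu(x_e)$ for a principal diagram, and $I_0=0$ otherwise.

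If a block of order at least two has no edge, the value is zero, and we discard the diagram. A *thickening* of a remaining diagram is a multigraph on its vertices, obtained as follows. Keep all edges. For each block $b$ of order $k_b\ge2$, choose one edge $e(b)$ of that block and add $k_b-1$ parallel copies of it.

**Lemma 3.** Let $(f_\varepsilon)$ be admissible. As all $\varepsilon_i\to0$, the integral $\int I_\varepsilon\,d\mathbf m$ converges to the finite limit $\int I_0\,d\mathbf m$ in each of these cases.

(a) There are two vertices, both of order $n$, $\mathbf m=\nu\otimes\nu$, and $\mathcal E_{2n}(\nu)<\infty$.

(b) There are two vertices, both of order $n$, $\mathbf m=\nu\otimes\nu$, and $\mathcal E_{2n-1}(\nu)<\infty$. The $f_\varepsilon$ are even and the diagram has a free leg.

(c) The measure $\mathbf m$ has a density in $C_c^\infty((\mathbb R^d)^p)$, and the $f_\varepsilon$ are even. For some integer $q\ge2$, $u\in L^q_{\rm loc}$ and every thickening is a union of $q$ edge-disjoint forests.

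*Proof.* Orient the edges and give them frequencies $\xi_e$. Let $(\partial\xi)_i$ be the signed sum of the frequencies at $i$. Then
$$\int I_\varepsilon\,d\mathbf m=\int\hat{\mathbf m}(\partial\xi)\prod_b\hat T_b\prod_e\tau_1(\xi_e)\,d\xi_e. \tag{11}$$
The argument of $\hat T_b$ at a leg is $\pm\xi_e$ if the leg belongs to $e$, and $0$ if it is free. The transform of a block of order one is bounded by $1$ and tends pointwise to $1$, by (2).

(a) Let $E\le2n$ be the number of edges. The measure $|\hat\nu(\sum\xi_e)|^2\prod\tau_1(\xi_e)\,d\xi_e$ has finite mass $\mathcal E_E(\nu)$. Let $U_\varepsilon$ be the product of the block transforms at one vertex, and let $r$ be the number of blocks there.

If $r=n$, then $U_\varepsilon\to1$ in $L^2$ of this measure. If $r<n$, then (9) gives
$$|U_\varepsilon|^2\le Ch_\varepsilon^{2(n-r)}\sum_e\delta_\varepsilon(\xi_e).$$
Since $E\le2r$, the energy $\mathcal E_{E+2(n-r)}(\nu)$ is finite. Lemma 1 and dominated convergence give $U_\varepsilon\to0$ in $L^2$. Apply this at both vertices and use Cauchy–Schwarz.

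(b) and (c). By (10),
$$\Big|\prod_b\hat T_b\Big|\le C\sum_{(e(b))}\ \prod_{b:\,k_b\ge2}h_b^{k_b-1}\delta_b(\xi_{e(b)}),$$
where $h_b,\delta_b$ use the parameter of the vertex carrying $b$. If two blocks choose the same edge, use
$$h^m\delta\cdot h'^{\,m'}\delta'\le2\max\big(h^{m+m'}\delta,\ h'^{\,m+m'}\delta'\big).$$
Let $m_e$ be the number of copies added to $e$. By Lemma 1, the integrand of (11) is dominated by a finite sum, over thickenings, of the functions
$$C\,|\hat{\mathbf m}(\partial\xi)|\prod_e\tau_{m_e+1}(\xi_e). \tag{12}$$
For a nonprincipal diagram, Lemma 1 also shows that the integrand tends to zero wherever these functions are finite. It remains to show that (12) is integrable.

In case (b), the number of edges in a thickening is
$$E+2n-\#\{\text{blocks}\}=2n-\tfrac12\#\{\text{free legs}\}\le2n-1.$$
So (12) is integrable by (5).

In case (c), let $\zeta$ be the Bessel kernel with $\hat\zeta=(1+|\xi|^2)^{-d}$. It is positive, bounded and exponentially decreasing, so $u^q*\zeta$ is bounded. Also $|\hat{\mathbf m}|\le C\hat\zeta^{\otimes p}$. Write the thickening as $\Gamma=F_1\cup\dots\cup F_q$. By Hölder's inequality, the integral of (12) is at most
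$$C\int\prod_{e\in\Gamma}u(x_e)\prod_i\zeta(x_i)\,dx\le C\prod_{j=1}^q\Big(\int\prod_{e\in F_j}u(x_e)^q\prod_i\zeta(x_i)\,dx\Big)^{1/q}.$$
Each factor is finite, by integrating out leaves one at a time. ∎

### 3.3 Moments

A *chain* is an ordered nonempty list of blocks $T_k$ in which consecutive blocks lie at different vertices. The second leg of each block is joined to the first leg of the next. Thus every chain has two free legs. Put $\ell_k(x)=B_k(\ell(f_x))/k!$.

**Lemma 4.** For $n_1,\dots,n_p\ge1$,
$$\mu\Big(\prod_i\ell_{n_i}(x_i)\Big)=\sum_{\mathcal C}I^{\mathcal C}_\varepsilon(x),\qquad E\prod_iL_{n_i,\varepsilon_i}(x_i)=\prod_in_i!\,\sum_{j\ge1}\frac{\alpha^j}{j!}\sum_{(\mathcal C_1,\dots,\mathcal C_j)}\prod_{l=1}^jI_\varepsilon^{\mathcal C_l}(x).$$
The sums are over chains, respectively tuples of chains, with total order $n_i$ at each vertex $i$. In any thickening of such a diagram,
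$$\text{a nonempty set $S$ of vertices spans at most }\sum_{i\in S}n_i-1\text{ edges.} \tag{13}$$

*Proof.* Let $V=\sum_i\theta_{\varepsilon_i}(s_i)f_{\varepsilon_i,x_i}$, with the $s_i$ small. By (1),
$$\mu(e^{\ell(V)}-1)=\sum_{k\ge1}\int V(y_1)u(y_1-y_2)V(y_2)\cdots V(y_k)\,dy.$$
Expand each $V$ and group the maximal runs of the same index $i$. By (7), summing over the length of a run produces $\sum_ks_i^kT_k$ at $x_i$. Comparing coefficients gives the first formula. The second follows from $Ee^{L(V)}=\exp(\alpha\mu(e^{\ell(V)}-1))$.

Each block has at most one predecessor. In a chain that meets $S$, the first block at $S$ has no predecessor at $S$. So the number of original edges inside $S$ is less than the number of blocks at $S$. Added edges inside $S$ come from blocks at $S$, and there are at most $\sum(k_b-1)$ of them. This proves (13). ∎

We use Nash-Williams' theorem [NW]: *a loopless multigraph is a union of $q$ edge-disjoint forests if and only if every set of $k\ge2$ vertices spans at most $q(k-1)$ edges.*

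If $n_i+n_j\le q+1$ for all $i\ne j$, then $\sum_{i\in S}n_i-1\le q(|S|-1)$ whenever $|S|\ge2$. Hence, for diagrams made of chains,
$$n_i+n_j\le q+1\text{ for all }i\ne j\quad\Longrightarrow\quad\text{every thickening is a union of $q$ forests.} \tag{14}$$

## 4. Sufficiency in Theorem 1

Suppose $\mathcal E_{2n-1}(\nu)<\infty$. By Lemmas 4 and 3(b), $E[L_{n,\varepsilon}(\nu)L_{n,\varepsilon'}(\nu)]$ has a finite limit as $\varepsilon,\varepsilon'\to0$. So $L_{n,\varepsilon}(\nu)$ is Cauchy in $L^2$. Interleaving two even admissible families gives another one, so the limit does not depend on the family.

Suppose that $\nu$ also has a smooth density, and let $p$ be even. Apply (14) and Lemma 3(c) with $q=2n-1$. All mixed moments in the binomial expansion of $E(L_{n,\varepsilon}(\nu)-L_{n,\varepsilon'}(\nu))^p$ have the same limit. This proves convergence in $L^p$.

Thus 1 implies 2, and 2 trivially implies 3. We prove that 3 implies 1 in §6.

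## 5. Proof of Theorem 2

We use the standard formula for the exponential of a Gaussian quadratic form. For bounded $\varphi$ and sufficiently small bounded compactly supported $V$,
$$E\exp\big({:}(G/\sqrt2+\varphi)^2{:}(V)\big)=D(V)\exp\sum_{j\ge0}\langle\varphi,V(uV)^j\varphi\rangle, \tag{15}$$
where $u$ acts by convolution. It follows by mollification from the finite-dimensional formula [MR2, Lemma 5.2.1]; compare [R, proof of Theorem 2.1].

For $\varphi=a$, the right side equals $D(V)Ee^{L(V)}$. This is Sznitman's identity in law. The coupling in §1.3 is obtained by sampling $\tilde G$ conditionally on the values of its shifted Wick square on a countable dense set of functions $V$. It extends to all $V$ by $L^2$ continuity.

**Step 1: two exact identities.** The generating functions give $R_n(y+l)=\sum_j\binom njR_j(y)B_{n-j}(l)$. With $\Phi=\tilde G/\sqrt2+a$, it follows that
$$W_\varepsilon:=\int R_n\big({:}\Phi^2{:}(f_x)\big)\,\nu(dx)=\sum_{j=0}^n\binom nj\int R_j\big(\tfrac12{:}G^2{:}(f_x)\big)L_{n-j,\varepsilon}(x)\,\nu(dx). \tag{16}$$

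Write $T_k^x[\varphi]=\int\varphi(x+y)\varphi(x+y')\,dT_k(y,y')$. We claim that, for $j\ge1$,
$$R_j\big({:}\Phi^2{:}(f_x)\big)=\sum_{r=1}^j\frac{j!}{r!}\sum_{\substack{k_1+\dots+k_r=j\\k_i\ge1}}{:}\prod_{i=1}^rT_{k_i}^x[\Phi]{:}\,. \tag{17}$$
To see this, shift $\tilde G$ by $\sqrt2\,u*g$ with $g\in C_c^\infty$, and take expectations. Put $\varphi=a+u*g$. By (15) and (7), the left side gives the coefficient of $s^j/j!$ in $\exp\sum_ks^kT_k^x[\varphi]$. The right side gives the same number, because the expectation of a shifted Wick polynomial is the polynomial evaluated at the shift. These expectations determine an $L^2$ functional of $\tilde G$, by the Cameron–Martin formula and the totality of exponentials. This proves (17). The same identity holds with $G/\sqrt2$ in place of $\Phi$.

**Step 2: limits.** Expand $\Phi$ in (17), so that each leg carries either the Gaussian field or a constant. Both sides of (16) become fixed finite linear combinations of terms
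$$\int Y_\varepsilon(x)\,L_{n-j,\varepsilon}(x)\,\nu(dx). \tag{18}$$
Here $Y_\varepsilon$ is a Wick product of blocks of total order $j$. If $j<n$, it is independent of $L$.

By Wick's theorem and Lemma 4, the $L^2$ inner product of (18) at parameters $\varepsilon$ and $\varepsilon'$ is a fixed linear combination of two-vertex diagrams of orders $n,n$. These diagrams have a free leg unless $j=n$ and every leg carries the Gaussian field. The exceptional terms add up to $\Psi_\varepsilon(\tilde G)$ on the left of (16), and to $\Psi_\varepsilon(G)$ on the right.

Under hypothesis (a), Lemma 3(a) applies to every term. Under hypothesis (b), Lemma 3(b) applies to every nonexceptional term. For these terms we conclude the following.

- The term (18) is Cauchy in $L^2$.
- It tends to zero if $Y_\varepsilon$ contains a block of order at least two, since no diagram in its second moment is then principal.
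- Otherwise its limit is unchanged when each $T_1$ in $Y_\varepsilon$ is replaced by $f\otimes f$. Indeed, the four inner products in the squared norm of the difference have the same limit.

This replacement turns the term $r=j$ of (17) into ${:}(\tilde G(f_x)/\sqrt2+a)^{2j}{:}$, or into $2^{-j}{:}G(f_x)^{2j}{:}$ for the field $G/\sqrt2$. Passing to the limit in (16) proves (3) and part (b). Under (a), it also proves $\Psi_\varepsilon(G)\to2^{-n}{:}G^{2n}{:}(\nu)$ in $L^2$.

**Step 3: higher moments in (a).** The variables $W_\varepsilon$ and $\Psi_\varepsilon(G)$ lie in sums of Gaussian chaoses of order at most $2n$. By hypercontractivity they converge in every $L^p$. The definition of $D$ gives $ER_j(\frac12{:}G^2{:}(f_x))=0$ for $j\ge1$. So (16) yields $L_{n,\varepsilon}(\nu)=E[W_\varepsilon\mid\mathcal I]$, which also converges in every $L^p$. ∎

## 6. Necessity in Theorem 1

Assume statement 3, and let $\varepsilon$ run through the given sequence. We do not yet know that $u\in L^{2n-1}_{\rm loc}$, so nonprincipal diagrams need not be negligible. We will raise the integrability of $u$ one power at a time.

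### Step 1: removing the counterterms

Write $P_\varepsilon=\sum_ka_kB_k$ and $\pi(z)=\sum_ka_kz^k$. The polynomial $\pi$ depends on $\varepsilon$ and is monic of degree $n$. Define functions of $j$ paths by
$$K_{j,k}(\nu)=\sum_{\substack{k_1+\dots+k_j=k\\k_i\ge1}}\int\ell_{k_1}(x)\otimes\dots\otimes\ell_{k_j}(x)\,\nu(dx),\qquad K_{0,k}=\nu(\mathbb R^d)1_{k=0}.$$
We have $\mu(e^{\theta(s)\ell(f_x)}-1)=s$. With $\theta=\theta(s)$ and $\theta'=\theta(s')$, the exponential formula therefore gives
$$Ee^{\theta L(f_x)+\theta'L(f_y)}=e^{\alpha(s+s')}\exp\Big(\alpha\,\mu\big[(e^{\theta\ell(f_x)}-1)(e^{\theta'\ell(f_y)}-1)\big]\Big).$$
Expand the last exponential and compare coefficients. We obtain the Poisson chaos identity
$$E\Big(\int P_\varepsilon(L(f_x))\,\nu(dx)\Big)^2=\sum_{j=0}^n\frac{\alpha^j}{j!}\Big\|\sum_k\pi^{(k)}(\alpha)K_{j,k}\Big\|^2_{L^2(\mu^{\otimes j})}.$$
So each norm on the right is bounded.

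Since $\mu(\ell_k(x))=1_{k=1}$, integrating $K_{j+1,k}$ over one path gives $K_{j,k-1}$. These kernels vanish unless every path spends positive time in the unit neighbourhood of $\operatorname{supp}\nu$. That set of paths has finite measure, so the integration is a bounded operator on the relevant $L^2$ spaces. Applying it $i$ times shows that
$$\sum_k\pi^{(k+i)}(\alpha)K_{j,k}\quad\text{is bounded in }L^2(\mu^{\otimes j})\text{ for all }i,j\ge0.$$
The case $j=0$ shows that all $\pi^{(i)}(\alpha)$ are bounded. Now take $i=n,n-1,\dots,0$ in turn and use $\pi^{(n)}=n!$. It follows that every $K_{j,k}(\nu)$ with $k\le n$ is bounded in $L^2$.

By Lemma 4, these norms are invariant under translation of $\nu$. Let $\chi\in C_c^\infty$ be a probability density, and put $\phi=\nu*\chi$. Minkowski's inequality gives
$$\|K_{j,k}(\phi)\|_2\le C_*\qquad(j=1,2,\ k\le n), \tag{19}$$
with $C_*$ independent of $\varepsilon$ and $\chi$.

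We know that $u\in L^1_{\rm loc}$. Suppose that $u\in L^{2m-1}_{\rm loc}$ for some $1\le m\le n-1$. Steps 2 and 3 show that $u\in L^{2m+1}_{\rm loc}$.

Let $g\in C_c^\infty$ run through an approximate identity of even probability densities with $0\le\hat g\le1$. Put
$$v=g*u,\qquad Q(W)=\iint\phi(x)\phi(y)\,(u^{2m-1}W)(x-y)\,dx\,dy.$$
Once $u\in L^2_{\rm loc}$, monotone approximation by $u_{(\lambda)}$ gives
$$Q(W)=\int\big(|\hat\phi|^2*\tau_{2m-1}\big)\,\hat W \tag{20}$$
for each of the products and convolutions of $u$ and $g$ used below. The weight in (20) is nonnegative.

### Step 2: $u\in L^{2m}_{\rm loc}$

If $m=1$, then
$$\|K_{2,2}(\phi)\|_2^2=4\iint\phi(x)\phi(y)(u*f_\varepsilon*f_\varepsilon)^2(x-y)\,dx\,dy,$$
and Fatou's lemma gives $\mathcal E_2(\phi)<\infty$.

If $m\ge2$, test $K_{2,m+1}(\phi)$ against
$$F_\varepsilon=\iint\phi(y)g(z-y)\,\ell_m(y)\otimes\ell_1(z)\,dy\,dz.$$
The inner product involves the products $\mu(\ell_i(x)\ell_m(y))\,\mu(\ell_{m+1-i}(x)\ell_1(z))$ for $1\le i\le m$. Apply (13) to each of the two chains. A thickening has at most $2m-1$ edges $xy$, at most $m$ edges $xz$, and no edge $yz$. It is therefore a union of $2m-1$ forests, and Lemma 3(c) applies. It also applies to $\|F_\varepsilon\|_2^2$, by (14).

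All limiting terms are nonnegative. Keeping only $i=m$ in the inner product, we get
$$\lim_\varepsilon\langle K_{2,m+1}(\phi),F_\varepsilon\rangle\ge4Q(v),\qquad\lim_\varepsilon\|F_\varepsilon\|_2^2=4Q(g*v)\le4Q(v).$$
The last inequality uses (20). By (19) and Cauchy–Schwarz, $Q(v)\le C_*^2/4$. Let $g$ tend to the point mass at $0$. Fatou's lemma gives $\mathcal E_{2m}(\phi)=Q(u)<\infty$.

### Step 3: $u\in L^{2m+1}_{\rm loc}$

Put $N=\int gu$ and $w=(gu)*u$. Both $v$ and $w$ are bounded. Let $\ell_m(y;t)$ be $\ell_m(y)$ computed from the path up to time $t$. Define
$$J(y,z)=\int\ell_m(y;t)f_z(\omega_t)\,dt,\qquad F_\varepsilon=\int\phi(y)\Big(\int g(z-y)J(y,z)\,dz-N\ell_m(y)\Big)dy.$$
This choice is suggested by the Doob–Meyer decompositions of intersection local times in [BK, R99].

The proof of Lemma 4 also computes moments involving $J(y,z)$. One uses the formula for $\ell_m(y)\ell_1(z)$ and keeps only the chains in which the block at $z$ comes after every block at $y$.

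In the moments below, any two vertex orders add up to at most $2m+1$. By Step 2, (14) and Lemma 3(c) with $q=2m$, only principal chains survive as $\varepsilon\to0$. We list them as words. After integrating $z$ against $g(z-y)$ and $z'$ against $g(z'-x)$, each limit is a function of $x-y$.

| $\mu$-moment | Words | Limit |
|---|---|---|
| $\ell_{m+1}(x)\ell_m(y)$ | $(xy)^mx$ | $u^{2m}$ |
| $\ell_{m+1}(x)J(y,z)$ | $(xy)^mxz,\ (xy)^mzx,\ (yx)^mzx$ | $u^{2m-1}(uv+w+g*u^2)$ |
| $\ell_m(x)\ell_m(y)$ | $(xy)^m,\ (yx)^m$ | $2u^{2m-1}$ |
| $J(x,z')\ell_m(y)$ | $(xy)^mz',\ (yx)^mz',\ (xy)^{m-1}xz'y$ | $u^{2m-1}(v+N)+u^{2m-2}w$ |
| $J(x,z')J(y,z)$ | the three preceding words followed by $z$, and their images under $x\leftrightarrow y,\ z\leftrightarrow z'$ | $2u^{2m-1}\big(g*(uv+w)\big)+2Nu^{2m-2}w$ |

Set $A=uv+w-Nu$. Combining the rows gives
$$\lim_\varepsilon\langle K_{1,m+1}(\phi),F_\varepsilon\rangle=Q(A)+Q(g*u^2),\qquad\lim_\varepsilon\|F_\varepsilon\|_2^2=2Q(g*A). \tag{21}$$
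Every term is finite, because $u\in L^{2m}_{\rm loc}$.

The key point is that $\hat A\ge0$. Indeed,
$$\hat A(\xi)=\int\frac{\hat g(\eta)}{\psi(\xi)\psi(\eta)}\left(\frac{\psi(\xi)+\psi(\eta)}{\psi(\xi-\eta)}-1\right)d\eta.$$
Average the integrand over $\eta$ and $-\eta$. The result is nonnegative, because convexity and (4) give
$$\frac12\Big(\frac1{\psi(\xi-\eta)}+\frac1{\psi(\xi+\eta)}\Big)\ge\frac2{\psi(\xi-\eta)+\psi(\xi+\eta)}\ge\frac1{\psi(\xi)+\psi(\eta)}.$$

By (20), $0\le Q(g*A)\le Q(A)$. Let $\Sigma=Q(A)+Q(g*u^2)$. Then (19) and (21) imply $\Sigma\le C_*\sqrt{2\Sigma}$, so
$$Q(g*u^2)\le\Sigma\le2C_*^2.$$
Let $g$ tend to the point mass at $0$. Fatou's lemma gives $\mathcal E_{2m+1}(\phi)=Q(u^2)<\infty$.

### Step 4: conclusion

By induction, $u\in L^{2n-1}_{\rm loc}$. Lemma 3(b) now applies to $\phi$, and gives
$$2\,\mathcal E_{2n-1}(\nu*\chi)=\lim_\varepsilon\|K_{1,n}(\phi)\|_2^2\le C_*^2.$$
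Let $\chi$ tend to the point mass at $0$ and apply Fatou's lemma in (5). We obtain $\mathcal E_{2n-1}(\nu)<\infty$. This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 3

Put $\gamma=d/(2n-1)$, $\Lambda=\log(1/\varepsilon)$ and $\rho_e=\varepsilon+|x_e|$. Then $h_\varepsilon=C\varepsilon^{-\gamma}$ and $\gamma(n-1)=\beta/2\le1$. We compute the $p$-th moment using Lemma 4, with all vertex orders equal to $n$.

**Step 1: a pointwise estimate.** For every diagram made of chains,
$$I_\varepsilon(x)=1_{\rm principal}\prod_eC_u\rho_e^{-\gamma}+O\Big(\sum_\Gamma\prod_{e\in\Gamma}\rho_e^{-\gamma}\sum_{e\in\Gamma}\frac{\varepsilon}{\rho_e}\Big), \tag{22}$$
where $\Gamma$ runs over its thickenings.

To prove this, call an edge *long* if $|x_e|\ge4\varepsilon$, and *short* otherwise. The $j$-th derivatives of a long-edge kernel in its leg variables are $O(\rho_e^{-\gamma-j})$. A block of order at least two annihilates affine functions, because it has mass zero and is even.

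For every such block whose edges are all long, subtract from the product of the long-edge kernels its first-order Taylor polynomial in that block's legs. These successive subtractions do not change the integral. Bound the resulting remainder uniformly, and then integrate the short edges along the chains using (8). This gives
$$|I_\varepsilon(x)|\le C\prod_e\rho_e^{-\gamma}\prod_{b:\,k_b\ge2}\varepsilon^{-\gamma(k_b-1)}\big(\varepsilon/\rho_{e(b)}\big)^2,$$
where $e(b)$ is a shortest edge of $b$. If that edge is short, the last factor is bounded below, so it may be inserted at no cost.

Since $\gamma(k_b-1)\le1$, each block factor is at most $\rho_{e(b)}^{-\gamma(k_b-1)}\,\varepsilon/\rho_{e(b)}$. This proves (22) for nonprincipal diagrams. For principal diagrams, use the mean value theorem if all edges are long, and the displayed upper bound otherwise.

**Step 2: power counting.** Call a pair of vertices of $\Gamma$ *critical* if it spans $2n-1$ edges. By (13), critical pairs are disjoint, since $2(2n-1)>3n-1$. Let $r\le p/2$ be their number, and let $w_1,\dots,w_r$ be the displacements within them. The edges inside the $i$-th pair contribute $(\varepsilon+|w_i|)^{-d}$. On a fixed ball about the origin this function has integral $(1+o(1))|S^{d-1}|\Lambda$, and its normalized mass concentrates at $0$.

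Fix the $w_i$, delete the edges inside critical pairs, and contract each pair. By (13), in the resulting graph two vertices span at most $2n-2$ edges, and $k\ge3$ vertices span at most $nk-1$. Double every edge. We have
$$2(2n-2)\le4n-3,\qquad 2(nk-1)\le(4n-3)(k-1)\quad(k\ge3).$$
So the doubled graph is a union of $4n-3$ forests.

Put $q=2n-\frac32$. Hölder's inequality, as in Lemma 3(c), now shows that for arbitrary edge kernels $U_e$ on the contracted graph,
$$\int_{\text{bounded region}}\prod_e|U_e(x_e)|\,dx\le C\prod_e\|U_e\|_{L^q(B)},$$
where $B$ is a fixed ball. Our kernels are translates of $(\varepsilon+|\cdot|)^{-\gamma}$, and $\gamma q<d$. This has two consequences.

- The integral over the contracted graph, including the factors $\phi(x_i)$, is bounded. As $(\varepsilon,w)\to0$, it converges to its value at $\varepsilon=0$, $w=0$.
- If one of its kernels is multiplied by $\varepsilon/\rho_e$, it tends to zero uniformly in $w$.

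If instead the factor $\varepsilon/\rho_e$ lies inside a critical pair, the corresponding $w_i$-integral is $O(1)$. Hence all the errors in (22) integrate to $o(\Lambda^{p/2})$. So do the principal terms with $r<p/2$.

**Step 3: the surviving diagrams.** The normalized odd moments therefore tend to zero. For even $p$, the surviving diagrams are principal, and their critical pairs form one of the $(p-1)!!$ perfect matchings of the vertices.

A pair $\{x,y\}$ is critical exactly when its $2n$ blocks form one consecutive string $(xy)^n$ or $(yx)^n$. Replace each such string by a single letter. This produces an arbitrary tuple of chains on $p/2$ vertices of order one, each weighted by $\phi^2$. Every such tuple arises in $2^{p/2}$ ways. By (1) and the exponential formula, the sum over these tuples, with the factors $\alpha^j/j!$, is $E[L(\phi^2)^{p/2}]$. Thus
$$\lim_{\varepsilon\to0}\Lambda^{-p/2}E\big[L_{n,\varepsilon}(\phi\,dx)^p\big]=(p-1)!!\,\big(2(n!)^2C_u^{2n-1}|S^{d-1}|\big)^{p/2}\,E\big[L(\phi^2)^{p/2}\big].$$
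These are the moments of $\sigma\sqrt{L(\phi^2)}\,\mathcal N$. They determine its law, because $Ee^{cL(\phi^2)}<\infty$ for small $c>0$. ∎
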